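# The exact power envelope for testing many means under a moment bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test a large number of means when all that is known about the null distributions is a bound on a standardized moment of order $q>2$. For significance levels $e^{-\ell}$ with $\ell\to\infty$ and $\ell=o(n)$, we determine the largest power that any valid test can have, including the exact constant in the price paid for the moment assumption. One explicit test attains this envelope for every error law strictly inside the moment class. It is valid in finite samples for independent, non-identically distributed observations. Under normal errors and $2<q\le4$, the power of the $z$-test is attainable if and only if $\ell=o(n^{(q-2)/(q-1)})$. We also find the smallest valid critical value of Student's statistic to second order, and show that Student's test is second-order minimax exactly when $q\ge3$. The results extend to control of the false discovery rate under arbitrary dependence.

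## 1. Introduction

When $m$ means are tested from samples of size $n$, each test is run at a level of about $1/m$. The procedure then depends on far tails of a null distribution that is rarely known. Some restriction on that distribution is necessary (Bahadur and Savage [2]), and a standard one is a bound on a standardized moment. At a fixed level such a bound costs nothing asymptotically: Romano [15] showed that Student's test is uniformly valid and asymptotically maximin.

For small levels, most work concerns the accuracy of a particular calibration. The self-normalized moderate deviation theorems of Shao [17] and Jing, Shao and Wang [9] justify normal critical values for $\log m=o(n^{(q-2)/q})$ when $2<q\le3$. Fan, Hall and Yao [7] and Liu and Shao [12] obtained the ranges $o(n^{1/3})$ for normal calibration and, under stronger assumptions, $o(n^{1/2})$ for the bootstrap. Delaigle, Hall and Jin [5] studied the effect of Studentizing on power. Wu, Guo and Zhou [20] recently extended Cramér-type approximations to maxima of self-normalized sums.

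A related literature concerns sub-Gaussian estimators and confidence intervals under moment conditions; see Catoni [4], Devroye, Lerasle, Lugosi and Oliveira [6], and Hammouda, Minsker and Ndaoud [8]. A bound that is sharp up to a factor $1+o(1)$ does not determine power at small levels, because power depends on an additive $O(1)$ term in a threshold of order $\sqrt{\log m}$.

This leaves a question that is not tied to any calibration. What is the best power of a test that holds its level under the moment bound alone, and does Student's test attain it? To our knowledge the answer has not been determined for small levels. We give it throughout the range $\log m=o(n)$. Our contributions are:

1. The power envelope over all valid tests, for every $q>2$, with the sharp constant $(q-1)^{q-1}/q^q$.
2. A test that is valid in finite samples and attains the envelope without knowledge of the error law.
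3. The exact second-order performance of Student's test with its best valid critical value.
4. Corresponding bounds for all procedures that control the false discovery rate (FDR).

Several ingredients are known. The test uses a Catoni-type transformation [4]. Transformations involving $|y|^q$, and their duality with moment constraints, appear in Agrawal, Juneja and Koolen [1] and Bhatt, Fang, Li and Samorodnitsky [3]. The converse combines the empirical likelihood tilt [10, 14] with a rare distant atom, as in [2, 4, 6]. The linearization of Student's statistic follows Shao [16].

Section 2 gives the framework, the test and the envelope. Section 3 treats Student's test and Section 4 multiple testing. Section 5 discusses limitations. All theorems are proved in the Appendix.

## 2. One-sample tests

### 2.1. Basic framework

Fix $q>2$ and $\beta>1$. The null class $\mathcal P_n$ consists of the laws of independent variables $X_1,\dots,X_n$ such that
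$$
EX_i=0,\qquad \sigma^2:=\frac1n\sum_{i=1}^nEX_i^2\in(0,\infty),\qquad \frac1n\sum_{i=1}^nE|X_i|^q\le\beta\sigma^q .
$$
The scale $\sigma$ is unknown. A test is *valid* at level $e^{-\ell}$ if its rejection probability is at most $e^{-\ell}$ throughout $\mathcal P_n$. Power is evaluated at
$$
X_i=\sigma(\delta+\varepsilon_i),\qquad \delta>0, \tag{2.1}
$$
where the $\varepsilon_i$ are i.i.d. from a fixed law $F$ with mean 0, variance 1 and $\beta_F:=E|\varepsilon_1|^q<\beta$. When $q\ge3$ we write $\mu_3=E\varepsilon_1^3$. Two-sided tests follow by applying a one-sided test to $\pm X_i$ at half the level.

Put
$$
S=\sum_i X_i,\quad V^2=\sum_iX_i^2,\quad x=\sqrt{2\ell},\quad u=\frac{x}{\sqrt n},
$$
$$
\kappa=\max_{y>0}\frac{y-1}{y^q}=\frac{(q-1)^{q-1}}{q^q}\le\frac14 .
$$
The maximum is attained at $y_*=q/(q-1)$. All limits are taken with
$$
\ell\to\infty,\qquad \ell=o(n). \tag{2.2}
$$
As a benchmark, the $z$-test for normal data with known variance has critical value $x+o(1)$. Its power at $\sqrt n\delta=x+h$ tends to $\Phi(h)$.

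### 2.2. A test valid in finite samples

Define
$$
\omega=(2\beta)^{1/(q-1)}\Big(\frac{8(\ell+1)}n\Big)^{(q-2)/(2q-2)},\qquad \hat\sigma^2=\frac{V^2}{n(1-\omega)} .
$$
For integers $j\ge1$ and $k\in\mathbb Z$, let
$$
\kappa_j=\kappa(1+1/j),\qquad \psi_j(y)=\log(1+y+\kappa_j|y|^q),\qquad \lambda_k=e^{k/x}.
$$
The argument of the logarithm is positive, by the definition of $\kappa$. Set
$$
T_{jk}=\sum_{i=1}^n\psi_j(\lambda_kX_i)-n\kappa_j\beta(\lambda_k\hat\sigma)^q-\log\{j(j+1)\}.
$$
The test $\varphi_\ell$ rejects if $\ell\ge4$, $\omega\le1/2$, and
$$
T_{jk}>\ell+\log(4x^2)\quad\text{for some } j\ge1\text{ and some } k \text{ with } u/2\le\lambda_k\hat\sigma\le2u. \tag{2.3}
$$

**Theorem 2.1.** *For every $n$ and $\ell$, the test $\varphi_\ell$ is valid at level $e^{-\ell}$.*

### 2.3. Main results

Let $p(y)=\sum_{r=1}^{\lfloor q\rfloor}(-1)^{r-1}y^r/r$, the Taylor polynomial of $\log(1+y)$ of degree $\lfloor q\rfloor$. Define
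$$
\Lambda_F(\delta)=\max_{0\le\lambda\le2\delta}E\,p\big(\lambda(\delta+\varepsilon_1)\big),
$$
$$
z_n=\frac{n\Lambda_F(\delta)-n\kappa(\beta-\beta_F)\delta^q-\ell}{\sqrt n\,\delta},\qquad D_n=\frac{x^{q-1}}{n^{(q-2)/2}} .
$$

**Theorem 2.2.** *Assume (2.2) and $\delta/u\to1$, and fix $\eta>0$.*

*(i) The power of $\varphi_\ell$ at (2.1) is at least $\Phi(z_n-\eta D_n)-o(1)$.*

*(ii) Every valid test at level $e^{-\ell}$ has power at most $\Phi(z_n+\eta D_n)+o(1)$ at (2.1).*

*Part (ii) also applies to randomized tests that may depend on $F$, $\sigma$ and $\delta$ and are valid only for the i.i.d. members of $\mathcal P_n$.*

**Remark 2.1.** The term $\Lambda_F$ is a local empirical likelihood rate. The term $\kappa(\beta-\beta_F)\delta^q$ is the price of the part of the moment bound that $F$ does not use. A null law can spend that part on an atom near $-y_*\sigma/\delta$, which lowers the mean and is rarely observed.

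For an explicit form, put $q'=\min(q,3)$, $D_n'=x^{q'-1}/n^{(q'-2)/2}$ and
$$
c_F=\begin{cases}\kappa(\beta-\beta_F),&2<q<3,\\ \tfrac4{27}(\beta-\beta_F)-\mu_3/3,&q=3,\\ -\mu_3/3,&q>3.\end{cases}
$$

**Corollary 2.3.** *Assume (2.2), and let $\sqrt n\delta=x+\tau D_n'+h$ with $\tau$ and $h$ fixed.*

*(i) If $D_n'\to\zeta<\infty$, the power of $\varphi_\ell$ and the supremum of the power over all valid tests both tend to $\Phi(h+(\tau-c_F)\zeta)$.*

*(ii) If $D_n'\to\infty$, both tend to 1 when $\tau>c_F$ and to 0 when $\tau<c_F$.*

**Corollary 2.4.** *Assume (2.2). Let $2<q\le4$, let $F$ be standard normal with $\beta_F<\beta$, and let $\sqrt n\delta=x+h$. Some sequence of valid tests has limiting power $\Phi(h)$ if and only if*
$$
\ell=o\big(n^{(q-2)/(q-1)}\big).
$$
*If $D_n\to\zeta<\infty$, the optimal power tends to $\Phi(h-c\zeta)$, where $c=\kappa(\beta-\beta_F)$ for $q<4$ and $c=\frac14+\frac{27}{256}(\beta-3)$ for $q=4$.*

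## 3. Student's test

Student's statistic is an increasing function of $S/V$. Its best valid critical value, on the scale of $S/V$, is
$$
t_n^*=\inf\Big\{t:\sup_{P\in\mathcal P_n}P(V>0,\ S\ge tV)\le e^{-\ell}\Big\}.
$$
For $2<q<3$, put
$$
s_q=\max_{y>0}\frac{e^{-y-y^2/2}-1+y}{y^q},\qquad s=s_q(\beta-1).
$$
For $q\ge3$, put
$$
\Gamma(\beta)=\sup\{|EY^3|:EY=0,\ EY^2=1,\ E|Y|^q\le\beta\},\qquad s=\Gamma(\beta)/3.
$$

**Theorem 3.1.** *Assume (2.2).*

*(i) $t_n^*=x+sD_n'+o(1+D_n')$.*

*(ii) Student's test with any critical value of this form has the limiting power given in Corollary 2.3, with $c_F$ replaced by $s$.*

*(iii) If $q\ge3$, then $\sup_Fc_F=s$. If $2<q<3$, then $\sup_Fc_F=\kappa(\beta-1)<s$. The suprema are over all laws $F$ allowed in (2.1).*

Part (iii) is what we mean by saying that Student's test is second-order minimax exactly when $q\ge3$. Even then, $\varphi_\ell$ is never worse to this order and is often better.

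**Remark 3.1.** For $q=3$ we have $\Gamma(\beta)\ge\beta-1$, as is seen by adding a distant atom to a symmetric two-point law. Hence $s\ge\frac94c_F$ for every symmetric $F$.

Table 1 collects the ranges. With a kurtosis bound, $\varphi_\ell$ keeps the power of the $z$-test for $\ell=o(n^{2/3})$, whereas no valid critical value takes Student's test beyond $o(n^{1/2})$.

**Table 1.** Ranges of $\ell$. The last two columns give the exact range in which the power of the $z$-test is attained under normal errors.

| $q$ | $\kappa$ | Normal calibration justified by [9] | Best valid Student test | Best valid test |
|---|---|---|---|---|
| $5/2$ | $0.186$ | $o(n^{1/5})$ | $o(n^{1/3})$ | $o(n^{1/3})$ |
| $3$ | $4/27$ | $o(n^{1/3})$ | $o(n^{1/2})$ | $o(n^{1/2})$ |
| $4$ | $27/256$ | $o(n^{1/3})$ | $o(n^{1/2})$ | $o(n^{2/3})$ |

## 4. Multiple testing

Suppose that there are $m$ samples of size $n$, and that each null sample has a law in $\mathcal P_n$. These laws may differ, and the samples may depend on each other arbitrarily. By Theorem 2.1 and Markov's inequality, applying $\varphi_\ell$ to each sample with $\ell=\log\{m/(k\gamma)\}$ bounds the probability of $k$ or more false rejections by $\gamma$.

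For the FDR, compute from the $i$th sample
$$
e_i=\sum_{r\ge4}\frac{e^r\,\varphi_r}{r(r+1)},
$$
where $\varphi_r\in\{0,1\}$ is the decision of the test at level $e^{-r}$. Under the null hypothesis $Ee_i\le1$. The e-BH procedure finds the largest $R$ such that at least $R$ of the $e_i$ are at least $m/(\gamma R)$, and rejects those hypotheses. For nonnegative $e_i$ with null expectation at most 1, it has FDR at most $\gamma$ under any dependence (Wang and Ramdas [19]).

To measure power, let each hypothesis be false independently with probability $\pi_1$, and let the samples of the false hypotheses follow (2.1). Power is the expected number of true discoveries divided by $m\pi_1$.

**Theorem 4.1.** *Let $\ell=\log(1/\pi_1)$ satisfy (2.2), and assume $m\pi_1\to\infty$ and $\delta/u\to1$. Fix $\gamma\in(0,1)$ and $\eta>0$.*

*(i) The procedure above has FDR at most $\gamma$ for all $n$ and $m$. Its power is at least $\Phi(z_n-\eta D_n)-o(1)$, whatever the dependence and the null laws.*

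*(ii) Suppose that a procedure has FDR at most $\gamma$ whenever the samples are independent. For a suitable common i.i.d. null law, its power is at most $\Phi(z_n+\eta D_n)+\gamma+o(1)$.*

**Remark 4.1.** Some term involving $\gamma$ is unavoidable in (ii), since a procedure may reject everything with probability $\gamma$; compare Nie and Wu [13]. The two bounds meet as $\gamma\downarrow0$.

## 5. Concluding remarks and discussion

The range in which a test can retain Gaussian power is wider than the range in which normal calibration is known to be accurate. At the edge of that wider range, the unavoidable loss has an explicit constant. Student's test achieves the minimax loss when the moment bound has order at least three, but it does not adapt to the error law.

The results have three limitations. First, they do not cover $\ell$ proportional to $n$. Second, the power statements hold for each fixed $F$, and we do not claim uniformity in $F$. Third, the constants in $\omega$ have not been optimized. For $q=4$, the test $\varphi_\ell$ can reject only if $n\ge128\beta(\ell+1)$, so its validity is a finite-sample property while its optimality is asymptotic. A sharper confidence bound for $\sigma$, such as those used under bounded kurtosis in [4, 11], would be needed for small samples.

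## Appendix: Proofs of main results

Throughout, $Z_n$ denotes a sequence converging in law to $N(0,1)$. We repeatedly use
$$
nu^q=xD_n,\qquad nu^{q'}=xD_n',\qquad D_n\le D_n'=o(x).
$$

### A.1. Preliminary lemmas

**Lemma A.1.** *If $\omega<1$, then $P(\hat\sigma<\sigma)\le e^{-\ell-1}$ for every $P\in\mathcal P_n$.*

*Proof.* Take $\sigma=1$, $b=(2\beta/\omega)^{1/(q-2)}$ and $Y_i=\min(X_i^2,b^2)$. Since $X_i^2-Y_i\le|X_i|^q/b^{q-2}$,
$$
\sum_i EY_i\ge n(1-\omega/2),\qquad \sum_i EY_i^2\le nb^2 .
$$
The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and Chernoff's bound give
$$
P\Big(\sum_iY_i\le\sum_iEY_i-t\Big)\le e^{-t^2/(2nb^2)}.
$$
With $t=n\omega/2$, the exponent is $-n\omega^2/(8b^2)=-(\ell+1)$. As $V^2\ge\sum_iY_i$, the claim follows. ∎

In the next two lemmas, $X=\delta+\varepsilon_1$, $X_i=\delta+\varepsilon_i$ and $\delta\to0$.

**Lemma A.2.** *Let $H(\lambda)=Ep(\lambda X)$. For small $\delta$, its maximizer on $[0,2\delta]$ satisfies $\lambda^*=\delta+O(\delta^2)$, and $H(\lambda)\ge\Lambda_F(\delta)-(\lambda-\lambda^*)^2$ on $[0,3\delta]$. Moreover,*
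$$
\Lambda_F(\delta)=\delta^2/2+1_{\{q\ge3\}}\,\mu_3\delta^3/3+O(\delta^4).
$$
*If $q=4$ and $F$ is standard normal, then $\Lambda_F(\delta)=\delta^2/2-\delta^4/4+O(\delta^6)$.*

*Proof.* Uniformly on $[0,3\delta]$, we have $H'(\lambda)=\delta-\lambda+O(\delta^2)$ and $H''(\lambda)=-1+O(\delta)$. This gives the first two assertions. It also gives $\Lambda_F(\delta)=H(\delta)+O(H'(\delta)^2)$, and expanding $H(\delta)$ yields the display.

In the normal case with $q=4$,
$$
H(\lambda)=\lambda\delta-\tfrac12\lambda^2(1+\delta^2)+\tfrac13\lambda^3(3\delta+\delta^3)-\tfrac14\lambda^4\{3+O(\delta^2)\}.
$$
Thus $H'(\delta)=O(\delta^3)$ and $H(\delta)=\delta^2/2-\delta^4/4+O(\delta^6)$. ∎

**Lemma A.3.** *Suppose that $|g(y)|\le C|y|$ for all $y$, and that $g(y)=p(y)+a|y|^q+o(|y|^q)$ as $y\to0$. If $\lambda/\delta\to1$, then*
$$
\sum_{i=1}^ng(\lambda X_i)=nH(\lambda)+na\beta_F\delta^q+o(n\delta^q)+\sqrt n\,\delta\{Z_n+o_P(1)\}.
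$$

*Proof.* The function $\{g(y)-p(y)-a|y|^q\}/|y|^q$ is bounded, because $p$ has degree at most $q$, and it tends to zero at the origin. Since $|X|\le1+|\varepsilon_1|$, dominated convergence gives
$$
Eg(\lambda X)=H(\lambda)+a\beta_F\delta^q+o(\delta^q).
$$
Similarly, $g(\lambda X)/\delta\to\varepsilon_1$ in $L^2$. The centered sum, divided by $\sqrt n\delta$, therefore differs from $n^{-1/2}\sum_i\varepsilon_i$ by a term tending to zero in $L^2$. ∎

**Lemma A.4.** *For each $n$, let $X_1,\dots,X_n$ be i.i.d. with mean $m_1=O(u)$, second moment $m_2\to1$ and uniformly bounded absolute moment of order $q'$. Under (2.2),*
$$
S/V=\sqrt n\,m_1/\sqrt{m_2}+Z_n+o_P(1+D_n').
$$

*Proof.* Lyapunov's theorem gives $S/\sqrt n=\sqrt n\,m_1+Z_n$. The von Bahr–Esseen inequality [18] states that $E|\sum_i\xi_i|^r\le2\sum_iE|\xi_i|^r$ for independent centered $\xi_i$ and $1\le r\le2$. With $r=q'/2$ it gives $V^2/n=m_2+O_P(n^{-(q'-2)/q'})$. Finally, since $q'<2(q'-1)$,
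$$
x\,n^{-(q'-2)/q'}=o\big((D_n')^{1/(q'-1)}\big)=o(1+D_n').\qquad∎
$$

Put $f(y)=e^{y-y^2/2}$ and $\chi(y)=f(y)-1-y$.

**Lemma A.5.** *As $a\downarrow0$, we have $E\chi(aY)\le\{s+o(1)\}a^{q'}$, uniformly over $Y$ with $EY=0$, $EY^2=1$ and $E|Y|^q\le\beta$.*

*Proof.* Note that $\chi(y)=-y^3/3+O(y^4)$ near zero, and that $\chi(y)\le0$ for $y\ge0$.

If $q>3$, then $|\chi(y)+y^3/3|\le C|y|^{\min(q,4)}$ for all $y$, and the claim follows.

Let $q<3$ and fix a large $K$. The event $\{|Y|\le K\}$ contributes $O(a^3)$. Its complement contributes at most $s_qa^qE(|Y|^q;|Y|>K)$. By Jensen's inequality,
$$
E(|Y|^q;|Y|\le K)\ge\{E(Y^2;|Y|\le K)\}^{q/2}\ge(1-\beta K^{2-q})^{q/2}.
$$
Let $a\downarrow0$ and then $K\to\infty$.

Let $q=3$. For $y\le0$ and $v=1-y$, we have $f'''(y)=(v^3-3v)f(y)\ge-2$. Since $f''(0)=0$, Taylor's formula gives $\chi(y)\le|y|^3/3$ for $y\le0$. With $Y'=Y1_{\{Y\le K\}}$ and $aK\le1$, it follows that
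$$
E\chi(aY)\le-\tfrac13a^3EY'^3+Ca^4K^4 .
$$
Also $|EY'|\le\beta/K^2$, $1-\beta/K\le EY'^2\le1$ and $E|Y'|^3\le\beta$. Standardizing $Y'$ shows that
$$
-EY'^3\le\Gamma\big(\beta+O(1/K)\big)+O(1/K).
$$
The function $\Gamma$ is finite, and it is concave because mixtures of standardized laws are standardized. It is therefore continuous at $\beta>1$. Let $a\downarrow0$ and then $K\to\infty$. ∎

### A.2. Proof of Theorem 2.1

We may assume that $\ell\ge4$ and $\omega\le1/2$. Then $x^2\ge8$, and the definition of $\omega$ gives $\beta n^{1-q/2}\le1/2$.

Fix $P\in\mathcal P_n$, $j$ and $k$. Write $y_i=\lambda_kX_i$ and $v_k=\lambda_k\sigma\sqrt n$, and put
$$
a_i=Ee^{\psi_j(y_i)}=1+\kappa_jE|y_i|^q\ge1,\qquad M_{jk}=\prod_{i=1}^n\frac{e^{\psi_j(y_i)}}{a_i}.
$$
Then $EM_{jk}=1$ and $\prod_ia_i\le\exp\{n\kappa_j\beta(\lambda_k\sigma)^q\}$. If $\sigma\le\hat\sigma$ and the pair $(j,k)$ satisfies (2.3), it follows that
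$$
M_{jk}>4x^2j(j+1)e^{\ell},\qquad v_k\le2x,\qquad \lambda_k^2V^2\ge x^2/8\ge1. \tag{A.1}
$$

The last inequality implies $\sum_i\min(y_i^2,1)\ge1$. Moreover, $(1+y)\min(y^2,1)\le2y^2$ for all $y$. By independence, for $v_k\le1$,
$$
E(M_{jk};\lambda_kV\ge1)\le\sum_iE\{e^{\psi_j(y_i)}\min(y_i^2,1)\}\le2v_k^2+\kappa_j\beta n^{1-q/2}v_k^q\le3v_k^2 .
$$
For $1<v_k\le2x$ we use the bound 1. The $v_k$ form a geometric sequence with ratio $e^{1/x}$, so
$$
\sum_{k:\,v_k\le2x}E(M_{jk};\lambda_kV\ge1)\le\frac3{1-e^{-2/x}}+x\log(2x)+1\le4+\frac{3x}2+\frac{3x^2}4\le2x^2 .
$$
By (A.1), Markov's inequality and Lemma A.1, the rejection probability is at most
$$
e^{-\ell-1}+\sum_{j\ge1}\frac{e^{-\ell}}{2j(j+1)}<e^{-\ell}.\qquad∎
$$

### A.3. Proof of Theorem 2.2

(i) Fix $j$ with $\kappa(\beta-\beta_F)/j<\eta/2$. Choose the nonrandom index $k$ for which $\lambda:=\lambda_k\sigma$ lies in $[\lambda^*,\lambda^*e^{1/x})$. Then $\lambda/u\to1$. By Lemma A.2,
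$$
nH(\lambda)\ge n\Lambda_F(\delta)-O(nu^2/x^2)=n\Lambda_F(\delta)-O(1).
$$
Since $\omega\to0$, we have $\hat\sigma/\sigma\to1$ in probability. The restriction on $k$ in (2.3) therefore holds with probability tending to one.

Apply Lemma A.3 with $g=\psi_j$ and $a=\kappa_j$. As $\sqrt n\delta\sim x$ and $\log x=o(x)$, we obtain
$$
\frac{T_{jk}-\ell-\log(4x^2)}{\sqrt n\,\delta}\ge z_n-\frac{\kappa(\beta-\beta_F)}jD_n+Z_n+o_P(1+D_n).
$$
The right side is positive with probability at least $\Phi(z_n-\eta D_n)-o(1)$.

(ii) The class $\mathcal P_n$ is scale invariant, so take $\sigma=1$. Let $Q$ be the law of $X=\delta+\varepsilon_1$. Choose $\theta\in(0,\beta-\beta_F)$ with $\kappa(\beta-\beta_F-\theta)<\eta/2$, and put
$$
b=y_*/\delta,\qquad \nu=\theta b^{-q}.
$$
Let $\rho(y)=\max\{-1/2,\min(y,1/2)\}$ and $w_\lambda=1/\{1+\rho(\lambda X)\}$. Define the probability measure
$$
P_\lambda=(1-\nu)\frac{w_\lambda}{Ew_\lambda}\,Q+\nu\,\Delta_{-b},
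$$
where $\Delta_{-b}$ is the point mass at $-b$ and $E$ denotes expectation under $Q$.

*A null law.* By dominated convergence, $Ew_\lambda\to1$ and $E(Xw_\lambda)=\delta-\lambda+o(\delta)$, uniformly for $0\le\lambda\le2\delta$. Also $\nu b=O(\delta^{q-1})=o(\delta)$. The mean of $P_\lambda$ is thus positive at $\lambda=0$ and negative at $\lambda=2\delta$. By continuity it vanishes at some $\lambda$, and this $\lambda$ satisfies $\lambda/\delta\to1$.

Call the resulting law $P$ and write $w=w_\lambda$. The variance of $P$ tends to 1, because $\nu b^2\to0$. Its absolute moment of order $q$ tends to $\beta_F+\theta<\beta$. Hence $P^{\otimes n}\in\mathcal P_n$ for large $n$.

*The likelihood ratio.* Since $w=1-\rho(\lambda X)w$,
$$
Ew=1-\lambda E(Xw)+E[\{\lambda X-\rho(\lambda X)\}w].
$$
The last term is $O\{E(|\lambda X|^q;|\lambda X|>1/2)\}=o(\delta^q)$. The zero mean of $P$ gives $\lambda E(Xw)=\nu y_*\{1+o(1)\}$. Therefore
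$$
\log Ew-\log(1-\nu)=-\nu(y_*-1)+o(\delta^q)=-\kappa\theta\delta^q+o(\delta^q).
$$
The likelihood ratio $L=dQ^{\otimes n}/dP^{\otimes n}$ consequently satisfies
$$
\log L\le\sum_{i=1}^n\log\{1+\rho(\lambda X_i)\}-n\kappa\theta\delta^q+o(n\delta^q).
$$
Apply Lemma A.3 with $g=\log(1+\rho)$ and $a=0$, and use $H(\lambda)\le\Lambda_F(\delta)$. Under $Q^{\otimes n}$,
$$
\frac{\log L-\ell}{\sqrt n\,\delta}\le z_n+\kappa(\beta-\beta_F-\theta)D_n+Z_n+o_P(1+D_n).
$$
It follows that
$$
Q^{\otimes n}(\log L>\ell-\sqrt x)\le\Phi(z_n+\eta D_n)+o(1). \tag{A.2}
$$
On the complementary event, a test of level $e^{-\ell}$ under $P^{\otimes n}$ has power at most $e^{\ell-\sqrt x}e^{-\ell}=o(1)$. This proves (ii). ∎

### A.4. Proofs of Corollaries 2.3 and 2.4

Let $\sqrt n\delta=x+\tau D_n'+h$. Then $\delta/u\to1$ and
$$
\frac{n\delta^2/2-\ell}{\sqrt n\,\delta}=\tau D_n'+h+o(1+D_n').
$$
We have $\sqrt nu^3=o(D_n')$. Also $D_n=D_n'$ for $q\le3$, and $D_n=o(D_n')$ for $q>3$. Lemma A.2 therefore gives
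$$
z_n=h+(\tau-c_F)D_n'+o(1+D_n'). \tag{A.3}
$$
Corollary 2.3 follows from Theorem 2.2 on letting $\eta\downarrow0$.

In the setting of Corollary 2.4, Lemma A.2 gives $z_n=h-cD_n+o(1+D_n)$ with $c>0$. If $D_n\to\zeta<\infty$, Theorem 2.2 gives the stated limit. If $D_n$ is bounded away from zero along a subsequence, the optimal power is bounded away from $\Phi(h)$ along it. Finally, $D_n\to0$ is equivalent to $\ell=o(n^{(q-2)/(q-1)})$. ∎

### A.5. Proof of Theorem 3.1

Under (2.1) with $\delta/u\to1$, Lemma A.4 gives
$$
S/V=\sqrt n\,\delta+Z_n+o_P(1+D_n'). \tag{A.4}
$$
This proves (ii). For (i), fix $\eta>0$ and put $d=\eta(1+D_n')$.

*Upper bound.* Let $t=x+sD_n'+d$, so that $t\sim x$. Suppose that $V>0$, $S\ge tV$ and $\sigma\le\hat\sigma$. Choose $k$ with $r:=\lambda_kV/t\in(e^{-1/x},1]$. For large $n$, we then have $\lambda_kV\ge1$ and $\lambda_k\sigma\le a_n:=t/\sqrt{n(1-\omega)}\sim u$. Moreover,
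$$
M_k:=\prod_if(\lambda_kX_i)\ge\exp\{t^2/2-t^2(1-r)^2/2\}\ge e^{t^2/2-1}.
$$

Apply Lemma A.5 to the average of the laws of the $X_i/\sigma$. Uniformly over $\mathcal P_n$ and over $k$ with $\lambda_k\sigma\le a_n$,
$$
EM_k\le\exp\Big\{\sum_iE\chi(\lambda_kX_i)\Big\}\le\exp[\{s+o(1)\}xD_n'].
$$
If $v_k=\lambda_k\sigma\sqrt n\le1$, then the bounds $f\le e^{1/2}$ and $\chi(y)\le Cy^2$ give
$$
E(M_k;\lambda_kV\ge1)\le\sum_iE\{f(\lambda_kX_i)\lambda_k^2X_i^2\}\prod_{l\ne i}Ef(\lambda_kX_l)\le C'v_k^2 .
$$
Summing over $k$ as in Section A.2 and using Lemma A.1, we obtain
$$
P(V>0,\ S\ge tV)\le e^{-\ell-1}+O(x^2)\exp[-t^2/2+\{s+o(1)\}xD_n'].
$$
Since $t^2/2\ge\ell+sxD_n'+xd$, the second term is $o(e^{-\ell})$. Hence $t_n^*\le t$ for large $n$.

*Lower bound for $q\ge3$.* Take a law that nearly attains $\Gamma(\beta)$, reflect it if necessary, and mix it with a small amount of the uniform law on $\{-1,1\}$. This gives $F$ with $\beta_F<\beta$ and
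$$
c_F\ge-\mu_3/3>s-\eta/2. \tag{A.5}
$$
Let $\sqrt n\delta=x+(s-\eta)D_n'$. By (A.3) and Theorem 2.2(ii), every valid test has power at most $1/2+o(1)$. By (A.4), the test with critical value $x+sD_n'-2d$ has power at least $\Phi(2\eta)-o(1)$. That test is therefore invalid for all large $n$, so $t_n^*\ge x+sD_n'-2d$.

*Lower bound for $q<3$.* Let $y_0$ attain $s_q$, fix $\theta\in(0,\beta-1)$, and put $b=y_0/u$ and $\nu=\theta b^{-q}$. Let $P$ give mass $\nu$ to $-b$, and mass $(1-\nu)/2$ to each of the points $\nu b/(1-\nu)\pm1$. This law has mean zero. Its variance tends to 1 and its absolute moment of order $q$ tends to $1+\theta$. Hence $P^{\otimes n}\in\mathcal P_n$ for large $n$.

For $\lambda\in[u/2,2u]$, let $Q_\lambda$ have density $f(\lambda X)/A(\lambda)$ with respect to $P$, where $A(\lambda)=E_Pf(\lambda X)$. Uniformly in $\lambda$, this law has mean $m_1=\lambda\{1+o(1)\}$, second moment $m_2\to1$ and a bounded moment of order $q$.

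Put $t=x+\theta s_qD_n'-2d$. By continuity, we can choose $\lambda\sim u$ with $\sqrt n\,m_1/\sqrt{m_2}=t+d/2$. By Lemma A.4, the event $B=\{t\le S/V\le t+d\}$ then has $Q_\lambda^{\otimes n}$-probability at least some $c_0>0$ for large $n$. Furthermore,
$$
n\log A(\lambda)=n\{\nu\chi(-\lambda b)+O(u^3)\}\{1+o(1)\}=\theta s_qxD_n'\{1+o(1)\}.
$$
On $B$ we have $\lambda S-\lambda^2V^2/2\le S^2/(2V^2)\le(t+d)^2/2$. A change of measure gives
$$
P^{\otimes n}(S\ge tV)\ge c_0A(\lambda)^ne^{-(t+d)^2/2}=c_0e^{-\ell}\exp[xd\{1+o(1)\}]>e^{-\ell}.
$$
Thus $t_n^*\ge t$ for large $n$. Letting $\theta\uparrow\beta-1$ and $\eta\downarrow0$ completes the proof of (i).

*Part (iii).* If $q<3$, then $\beta_F\ge1$, with equality for the uniform law on $\{-1,1\}$. So $\sup_Fc_F=\kappa(\beta-1)$. Evaluating the ratio that defines $s_q$ at $y_*$ shows that $s_q>\kappa$.

If $q\ge3$, then (A.5) gives $\sup_Fc_F\ge s$. Suppose that $c_F>s$ for some $F$. Take $s<\tau<c_F$ and a sequence of levels with $D_n'\to\infty$. By (i) and (ii), a valid Student test has power tending to one, which contradicts Corollary 2.3(ii). ∎

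### A.6. Proof of Theorem 4.1

(i) FDR control was shown in Section 4. Put $r=\lceil\ell+\sqrt x\rceil$, and let $N$ be the number of false hypotheses with $\varphi_r=1$. Replacing $\ell$ by $r$ changes $z_n$ by $o(1)$ and $D_n$ by a factor $1+o(1)$. By Theorem 2.2(i),
$$
EN\ge m\pi_1\{\Phi(z_n-\eta D_n)-o(1)\}.
$$
For large $n$, each of these $N$ hypotheses has $e_i\ge e^{\sqrt x/2}/\pi_1$. All of them are therefore rejected whenever $N\ge m\pi_1e^{-\sqrt x/2}/\gamma$. The number of true discoveries is thus always at least $N-m\pi_1e^{-\sqrt x/2}/\gamma$, which proves (i).

(ii) Take independent samples, with the null law $P^{\otimes n}$ constructed in Section A.3. Let $L_i$ be the likelihood ratio of the $i$th sample, and put $I=\{i:\log L_i\le\ell-\sqrt x\}$. By (A.2), the hypotheses outside $I$ contribute at most $\Phi(z_n+\eta D_n)+o(1)$ to the power.

Given the data, each hypothesis in $I$ is false with probability at most $\pi_1L_i/(1-\pi_1)\le2e^{-\sqrt x}$. Put $K=e^{\sqrt x/2}$, and let $G$ be the event that more than $Km\pi_1$ hypotheses in $I$ are rejected. On $G^c$, the true discoveries in $I$ contribute at most $2Ke^{-\sqrt x}=o(1)$ to the power.

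Let $M$ be the total number of false hypotheses. On $G$, the false discovery proportion is at least $1-M/(Km\pi_1)$. Taking expectations gives $\Pr(G)\le\gamma+1/K$. Finally,
$$
\frac{E(M;G)}{m\pi_1}\le\Pr(G)+(m\pi_1)^{-1/2}\le\gamma+o(1).
$$
Adding the three contributions proves (ii). ∎
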